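\documentclass[11pt]{article}

\usepackage[margin=1in,a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate,1]{wide,labelindent=0pt,label={\upshape(\roman*)}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\mass}{\mathfrak{m}}
\newcommand{\gap}{\mathfrak{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Var}{Var}

\newtheorem{mainthm}{Theorem}
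\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Trapping and exact fluctuation exponents for the\\ parabolic Anderson model on the Sierpi\'nski gasket}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the typical long-time behavior of the parabolic Anderson model on the infinite Sierpi\'nski gasket, for noise that is white in time and has a Riesz covariance of order $d(x,y)^{-\theta}$, $0<\theta<1/2$. At every noise intensity the fluctuation exponent is $1/2$ and the wandering exponent is $1/(1+\theta)$. The associated polymer travels to one of boundedly many deterministic junctions and then stays within a polylogarithmic distance of it. The logarithm of the solution equals $\gamma t-t^{1/(1+\theta)}(\Pi(\log t)+o(1))$, with a nonconstant periodic function $\Pi$ given by a variational formula. Its fluctuations are asymptotically maxima of independent Gaussian variables. On the two-sided gasket the polymer is pinned at the origin and a central limit theorem holds. This pinning fails for $\theta>1$.
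\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Consider the parabolic Anderson model (PAM)
\begin{equation}\label{eq:pam}
\partial_tu(t,x)=\Delta u(t,x)+\beta\,u(t,x)\,\dot W_\alpha(t,x),\qquad u(0,\cdot)\equiv1\,,
\end{equation}
with $\beta>0$. Baudoin, Chen, Chen and Kj\ae rsgaard~\cite{BCCK} solved this equation on unbounded spaces with sub-Gaussian heat kernel estimates. They proved that its moment Lyapunov exponents exist, and found their order in terms of the Hausdorff dimension, the walk dimension and $\alpha$. High moments, however, come from exceptional realizations of the noise. They do not say how large a typical solution is, how much it fluctuates, or where its mass comes from. The last two questions are measured by the fluctuation exponent $\chi$, with $\Var\log u(t,x)\approx t^{2\chi}$, and by the wandering exponent $\xi$, with $t^\xi$ the displacement of the associated directed polymer.

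On $\R$ with white noise one has the Kardar--Parisi--Zhang (KPZ) values $\chi=1/3$ and $\xi=2/3$; see~\cite{BQS} for the stationary equation. For a covariance $|x|^{-\theta}$ on $\R^d$ with small $\theta$, the prediction of~\cite{MHKZ} is $\chi=(2-\theta)/(4+\theta)$ and $\xi=3/(4+\theta)$. For bounded covariances with this decay it is known that $3/(4+\theta)\le\xi\le3/4$~\cite{Lacoin,Mejane}. For polymers on fractal graphs, the existence and the high-temperature order of the free energy are known~\cite{KKN}; see also~\cite{CSZ}. To our knowledge, neither exponent has been determined on a fractal.

We find both exponents on the Sierpi\'nski gasket, the main example of~\cite{BCCK}, when $\theta<1/2$. They come from a mechanism that is absent from homogeneous spaces: the geometry traps the polymer.

\paragraph{Setting.}
Let $K$ be the compact gasket of side $1$ with corners $0,q_1,q_2$. The one-sided infinite gasket is $X=\bigcup_{n\ge0}2^nK$. The two-sided gasket $Y$ consists of two copies of $X$ joined at $0$. Both carry the geodesic distance $d$, the Hausdorff measure $\mu$ with $\mu(K)=1$, and the standard Laplacian~\cite{BP,Barlow}. The Hausdorff and walk dimensions are $d_h=\log_23$ and $d_w=\log_25$. We write $|x|=d(0,x)$. A \emph{junction} is a corner of a triangular cell of any size.

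\paragraph{The noise.}
On either space, $W_\alpha$ is white in time and its spatial covariance is the Riesz kernel built from the heat kernel of that space:
\begin{equation}\label{eq:riesz}
\frac1{\Gamma(2\alpha)}\int_0^\infty t^{2\alpha-1}p_t(x,y)\,dt\simeq d(x,y)^{-\theta},\qquad\theta:=d_h-2\alpha d_w\in(0,d_h)\,.
\end{equation}
For each such $\theta$, equation~\eqref{eq:pam} has a unique mild It\^o solution, which is positive~\cite{BCCK}. After reversing time on $[0,t]$, $u(t,x)$ is the partition function of a Brownian path $\omega$ started at $x$. We denote the polymer measure by $Q_{t,x}$; see Section~\ref{sec:partition}.

\paragraph{A variational problem.}
The \emph{mass} of a junction $z\in X\setminus\{0\}$ is
\begin{equation}\label{eq:mass}
\mass(z)=\frac1{\Gamma(2\alpha)}\int_0^\infty t^{2\alpha-1}\Bigl(p^X_t(z,z)-\tfrac12p^X_t(0,0)\Bigr)dt\,,
\end{equation}
where $p_t^X$ is the heat kernel of $X$. Given $\tau>0$, put
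\begin{equation}\label{eq:J}
J(t)=\min_z\Bigl\{\frac{\beta^2}2\,\mass(z)\,t+\tau|z|\Bigr\}\,,
\end{equation}
and let $\cM(t)$ be the set of minimizing junctions. By Lemma~\ref{lem:J}, this set is finite and nonempty, and $J(t)=t^{1/(1+\theta)}\Pi(\log t)$ with $\Pi$ positive, periodic and nonconstant.

\paragraph{Main results.}
The first theorem gives the typical size of the solution to second order.

\begin{mainthm}\label{thm:A}
Let $0<\theta<1/2$ and $\beta>0$, and let $u$ solve~\eqref{eq:pam} on $X$. There are constants $\gamma<0$ and $\tau>0$ such that, for every $x\in X$,
\begin{equation*}
\frac{\log u(t,x)-\gamma t+J(t)}{t^{1/(1+\theta)}}\longrightarrow0\qquad(t\to\infty)
\end{equation*}
in $L^q$ for every $q<\infty$, and almost surely along the integers.
\end{mainthm}

The next theorem locates the polymer and describes the fluctuations.

\begin{mainthm}\label{thm:B}
In the setting of Theorem~\ref{thm:A}, there is $\sigma>0$ with the following properties. Let $x\in X$, and let $t\to\infty$ along a sequence of the form $t=(t_*+o(1))2^{n(1+\theta)}$, where $t_*>0$ and $n=n(t)$ is an integer.
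\begin{enumerate}
\item For every $\eta\in(0,1)$, in probability,
\begin{equation*}
Q_{t,x}\Bigl(\exists z\in2^n\cM(t_*):\ \sup_{\eta t\le s\le t}d(\omega_s,z)\le(\log t)^4\Bigr)\longrightarrow1\,.
\end{equation*}
\item Along a subsequence, in law and with all moments,
\begin{equation*}
\frac{\log u(t,x)-\EE\log u(t,x)}{\sigma\sqrt t}\longrightarrow M-\EE M,\qquad M=\max_{z\in\cM(t_*)}(N_z+c_z)\,.
\end{equation*}
The $N_z$ are independent standard Gaussian variables, and the $c_z\in[-\infty,0]$ are constants with maximum $0$. If $x=0$, at least two of the $c_z$ vanish, and the limit is not Gaussian.
\end{enumerate}
In particular, $ct\le\Var\log u(t,x)\le Ct$ for all large $t$.
\end{mainthm}

Thus
\begin{equation*}
\chi=\frac12,\qquad\xi=\frac1{1+\theta}\,.
\end{equation*}
The KPZ relation $\chi=2\xi-1$ fails unless $\theta=1/3$. For $\theta<1/3$ the polymer goes beyond the Euclidean bound $\xi\le3/4$. On $Y$ the best trap is the origin itself, and the model has a phase transition in $\theta$.

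\begin{mainthm}\label{thm:C}
Let $\beta>0$, let $u$ solve~\eqref{eq:pam} on $Y$, and let $x\in Y$.
\begin{enumerate}
\item If $0<\theta<1/2$, then $Q_{t,x}(\sup_{s\le t}|\omega_s|\le(\log t)^4)\to1$ in probability, and
\begin{equation*}
\frac{\log u(t,x)-\gamma t}{\sigma\sqrt t}\longrightarrow N(0,1)
\end{equation*}
in law, with $\gamma$ and $\sigma$ as in Theorems~\ref{thm:A} and~\ref{thm:B}.
\item If $1<\theta<d_h$, there is $\eta>0$ such that $Q_{t,x}(\sup_{s\le t}|\omega_s|\le t^\eta)\to0$ in probability.
\end{enumerate}
\end{mainthm}

The spaces $X$ and $Y$ satisfy the same heat kernel estimates, yet their wandering exponents are $1/(1+\theta)$ and $0$. So the hypotheses that determine the order of the moment exponents in~\cite{BCCK} do not determine $\xi$. We do not decide whether pinning holds for $1/2\le\theta\le1$, and we do not determine the exponents for $\theta\ge1/2$ or for white noise.

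\paragraph{Proof strategy and relation to the literature.}
On two isometric regions of the gasket, the Riesz kernels differ by a continuous function. In the It\^o equation, adding a constant $\delta$ to the covariance lowers the growth rate of $\log u$ by $\beta^2\delta/2$. The regular part of the Riesz kernel therefore acts as a static potential. The on-diagonal heat kernel of the gasket is known to oscillate~\cite{Kajino}, but we need to know where it is smallest. Using spectral decimation~\cite{FS}, we show that the resolvent kernel on a cell is smallest when the cell is attached to the origin of $Y$. Hence a region far from the corners of the cells of side $R$ loses a rate of order $R^{-\theta}$. For $\theta<1/2$ this exceeds the possible gain from random fluctuations. An induction on scales then shows that distance has a linear price $\tau$, which leads to~\eqref{eq:J}. A local comparison of paths removes large excursions from the trap.

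The Gaussian tools are Kahane's interpolation~\cite{Kahane} and a convexity theorem of W.-K.~Chen~\cite{Chen}, which was applied to polymers by Liu and Xie~\cite{LX}. Coarse graining by fractional moments goes back at least to~\cite{CV}, and time reversal replaces translation invariance as in~\cite{KKN,BCCK}. A competition between distance and depth is familiar from the PAM with a static random potential~\cite{GKM} and from polymers with columnar defects~\cite{KHH,BSS}. In those models the traps are put in by hand. Here they are produced by the Laplacian and its Riesz kernel.

\paragraph{Organization.}
Section~\ref{sec:kernel} compares Riesz kernels, and Section~\ref{sec:partition} sets up the partition functions. Both are valid for all $\theta\in(0,d_h)$. Section~\ref{sec:cost} computes the cost of traveling and of staying. Section~\ref{sec:local} proves Theorem~\ref{thm:A} and the localization statements. Section~\ref{sec:fluct} treats fluctuations and depinning.

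\paragraph{Conventions.}
Constants $c,C>0$ may depend on $\theta$, $\beta$, the starting point and $t_*$, and may vary between occurrences. Numbered constants are fixed once chosen. We write $\norm{\cdot}_q$ for the $L^q$ norm with respect to the noise, $\widehat F=F-\EE F$, and
\begin{equation*}
\Phi(r,t)=(r^{d_w}/t)^{1/(d_w-1)},\qquad\text{so that}\quad r^{7/4}\le\Phi(r,1)\le r^2\quad(r\ge1)\,.
\end{equation*}

\section{The Riesz kernel on the gasket}\label{sec:kernel}

The aim of this section is Lemma~\ref{lem:gain}: away from the corners of large cells, every ball has a copy on which the Riesz kernel is smaller by a definite amount.

\subsection{Cells, charts and heat kernel estimates}

From now on $p_t$ and $G$ denote the heat kernel and the Riesz kernel of $Y$. We view $X$ as one half of $Y$, and $x\mapsto\bar x$ exchanges the halves. Folding $Y$ onto $X$ maps Brownian motion to Brownian motion. Hence $p^X_t(x,y)=p_t(x,y)+p_t(x,\bar y)$, and the Riesz kernel of $X$ lifts to
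\begin{equation*}
G^+(x,y)=G(x,y)+G(x,\bar y),\qquad x,y\in Y\,.
\end{equation*}
The PAM on $X$ is thus the PAM on $Y$ driven by an even noise of covariance $G^+$. We always work on $Y$, with a covariance $\sG\in\{G,G^+\}$.

We use the following estimates, where $\kappa>0$; see~\cite{BP,Barlow} and~\cite[Section~2]{BCCK}:
\begin{gather}
ct^{-d_h/d_w}e^{-C\Phi(d(x,y),t)}\le p_t(x,y)\le Ct^{-d_h/d_w}e^{-c\Phi(d(x,y),t)}\,,\label{eq:HK}\\
\PP_x\Bigl(\sup_{s\le t}d(x,\omega_s)\ge r\Bigr)\le Ce^{-c\Phi(r,t)}\,,\label{eq:exit}\\
|p_t(x,y)-p_t(x',y)|\le Cd(x,x')^\kappa t^{-(\kappa+d_h)/d_w}\,.\label{eq:holder}
\end{gather}
Moreover $G(2x,2y)=2^{-\theta}G(x,y)$, and $G$ is continuous off the diagonal.

For $n\in\mathbb Z$, an \emph{$n$-cell} is a triangular cell of side $2^n$, and $V_n$ is the set of corners of $n$-cells. Each $z\in V_n$ lies in exactly two $n$-cells, whose union is denoted by $S_n(z)$. Each $n$-cell has exactly one corner in $V_{n+1}$, its \emph{apex}. The order of a junction is $\ord z=\sup\{n:z\in V_n\}$, so that $\ord0=\infty$.

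Let $O$ be the interior of a finite union of $j$-cells. A \emph{chart} on $O$ is a homeomorphism $\phi$ onto an open subset of $Y$ which, on each of these cells, is the restriction of an isometry onto a $j$-cell. It preserves $\mu$ and the Brownian motion killed outside $O$. Put
\begin{equation*}
D_\phi(x,y)=\frac1{\Gamma(2\alpha)}\int_0^\infty t^{2\alpha-1}\bigl(p_t(x,y)-p_t(\phi x,\phi y)\bigr)dt\,.
\end{equation*}
Off the diagonal this equals $G(x,y)-G(\phi x,\phi y)$.

\begin{lem}\label{lem:regular}
If $x,y,x',y'$ are at distance at least $r$ from $Y\setminus O$, and $d(x,x'),d(y,y')\le\delta<r$, then
\begin{equation*}
|D_\phi(x,y)|\le Cr^{-\theta},\qquad|D_\phi(x,y)-D_\phi(x',y')|\le Cr^{-\theta}(\delta/r)^c\,.
\end{equation*}
\end{lem}

\begin{proof}
By the strong Markov property, $p_t(x,y)$ exceeds the killed kernel by at most $\sup_{s>0,w\notin O}p_s(w,y)\le Cr^{-d_h}$. The same holds in $\phi(O)$. So the difference of heat kernels is at most $C\min\{r^{-d_h},t^{-d_h/d_w}\}$, which gives the first bound. For the second, use this estimate for $t\le\rho^{d_w}$ and~\eqref{eq:holder} for $t>\rho^{d_w}$. The result is $C\rho^{d_h-\theta}r^{-d_h}+C\delta^\kappa\rho^{-\theta-\kappa}$. Choose $\rho^{d_h+\kappa}=\delta^\kappa r^{d_h}$.
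\end{proof}

\subsection{Comparison of resolvent kernels}

Fix $\lambda>0$ and let $g=g_\lambda=\int_0^\infty e^{-\lambda t}p_t\,dt$. This kernel is bounded and continuous because $d_h<d_w$. Since $2\alpha<1$,
\begin{equation}\label{eq:mixture}
D_\phi(x,y)=\frac{\sin2\pi\alpha}\pi\int_0^\infty\lambda^{-2\alpha}\bigl(g_\lambda(x,y)-g_\lambda(\phi x,\phi y)\bigr)d\lambda\,.
\end{equation}
By symmetry, the matrix of $g$ on the points $(0,2^nq_1,2^nq_2)$ has the form
\begin{equation*}
M_n=\begin{pmatrix}A&B_n&B_n\\B_n&A+\delta_n&B_n+\delta_n'\\B_n&B_n+\delta_n'&A+\delta_n\end{pmatrix}.
\end{equation*}

\begin{lem}\label{lem:decimation}
For every $n\in\mathbb Z$, $\delta_n>0$ and $\delta_n'>0$. Moreover $g(q_1+q_2,0)\ge g(2q_1,0)$.
\end{lem}

\begin{proof}
Take the Dirichlet form of an $n$-cell plus $\lambda$ times the squared $L^2$ norm. By symmetry, its trace on the corners is $e_n\sum_{i<j}(f_i-f_j)^2+k_n\sum_if_i^2$ with $e_n,k_n>0$. With $\zeta_n=4+2k_n/e_n>4$, this gives
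\begin{equation}\label{eq:graph}
\zeta_ng(v,y)-\sum_{w\sim v}g(w,y)=e_n^{-1}\mathbf 1_{\{v=y\}},\qquad v,y\in V_n\,,
\end{equation}
where $w$ runs over the four neighbors of $v$ in $V_n$. Write
\begin{equation*}
\zeta=\zeta_n,\qquad P=(\zeta-2)(\zeta+1),\qquad a=\zeta/P,\qquad b=2/P\,.
\end{equation*}
Solve~\eqref{eq:graph} at the three midpoints of an $(n+1)$-cell. A midpoint receives weight $a$ from each adjacent corner and weight $b$ from the opposite corner. With zero values at the corners, the Green matrix of the midpoints has diagonal entries $(\zeta-1)/(e_nP)$ and other entries $1/(e_nP)$. Eliminating the midpoints gives $\zeta_{n+1}=\zeta(\zeta-3)$, and
\begin{equation}\label{eq:recursion}
M_n=\frac1{e_nP}\begin{pmatrix}0&0&0\\0&\zeta-1&1\\0&1&\zeta-1\end{pmatrix}+\Psi M_{n+1}\Psi^{\mathsf T},\qquad
\Psi=\begin{pmatrix}1&0&0\\a&a&b\\a&b&a\end{pmatrix}.
\end{equation}
In particular $B_n=aA+(a+b)B_{n+1}$. Also $e_n^{-1}=\zeta A-4B_n$ by~\eqref{eq:graph}. Substituting these two identities in the remaining entries of~\eqref{eq:recursion} yields
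\begin{equation*}
\begin{aligned}
\delta_n&=2\Theta_n+(a^2+b^2)\delta_{n+1}+2ab\,\delta'_{n+1},\\
\delta_n'&=\zeta\Theta_n+2ab\,\delta_{n+1}+(a^2+b^2)\delta'_{n+1},
\end{aligned}
\qquad\Theta_n=\frac{\zeta A-(\zeta^2-2\zeta-4)B_{n+1}}{P^2}\,.
\end{equation*}
From any nonzero point of $V_{n+1}$, a path to $0$ passes through a neighbor of $0$ in $V_{n+1}$. Hence $g(\cdot,0)\le B_{n+1}$ on $V_{n+1}\setminus\{0\}$. Equation~\eqref{eq:graph} at $v=2^{n+1}q_1$, $y=0$ now gives $A\ge(\zeta_{n+1}-3)B_{n+1}$. Therefore
\begin{equation*}
P^2\Theta_n\ge(\zeta-4)(\zeta^2-1)B_{n+1}>0\,.
\end{equation*}
The coefficients of $\delta_{n+1},\delta'_{n+1}$ are positive, with sum $(a+b)^2\le9/25$, and both sequences are bounded. Iterating the recursion proves $\delta_n,\delta_n'>0$.

Finally, with $n=0$, $g(q_1+q_2,0)=bA+2aB_1$. This is at least $B_1$ exactly when $2A\ge(\zeta_1-2)B_1$, which follows from $A\ge(\zeta_1-3)B_1$ and $\zeta_1>4$.
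\end{proof}

\begin{prop}\label{prop:cell}
Let $\phi$ be an isometry from an $n$-cell $E$ onto $2^nK$ sending its apex $v$ to $0$. Then
\begin{equation}\label{eq:cell}
g(x,y)-g(\phi x,\phi y)\ge\psi_v(x)\psi_v(y)\bigl(g(v,v)-g(0,0)\bigr),\qquad x,y\in E\,,
\end{equation}
where $\psi_v(x)=\EE_x[e^{-\lambda T};\omega_T=v]$ and $T$ is the hitting time of $V_n$. Moreover $g(z,z)-g(0,0)\ge\delta_{\ord z}$ for every junction $z\ne0$.
\end{prop}

\begin{proof}
Let $M_E$ be the matrix of $g$ on the corners of $E$, with the apex listed first. We claim that $M_E\ge M_n$ entrywise. Equality holds if $0\in E$, and every cell has an ancestor containing $0$. So we may assume the claim for the parent of $E$. List the corners of the parent as $w_0=v,w_1,w_2$, and let $M'$ be the matrix of $g$ on them. Then~\eqref{eq:recursion} holds with $M_E,M'$ in place of $M_n,M_{n+1}$.

If $w_0$ is the apex of the parent, then $M'\ge M_{n+1}$ and the claim follows. Otherwise we may suppose that the apex is $w_1$. Then $M'$ dominates the matrix obtained from $M_{n+1}$ by exchanging the indices $0$ and $1$. For any two rows $\psi,\psi'$ of $\Psi$, this gives
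\begin{equation*}
\psi(M'-M_{n+1})\psi'^{\mathsf T}\ge\delta_{n+1}(\psi_0\psi_0'-\psi_1\psi_1')+\delta'_{n+1}\bigl[(\psi_0-\psi_1)\psi_2'+\psi_2(\psi_0'-\psi_1')\bigr]\,.
\end{equation*}
Every row satisfies $\psi_0\ge\psi_1$, so the right side is nonnegative by Lemma~\ref{lem:decimation}. This proves the claim.

On $E$, the kernel $g(x,y)$ is the killed resolvent kernel plus $\sum_{w,w'}\psi_w(x)\psi_{w'}(y)g(w,w')$, summed over the corners. This gives~\eqref{eq:cell}. A junction of order $n$ is a corner of an $n$-cell other than its apex, so the last assertion is a diagonal entry of the claim.
\end{proof}

For a junction $z\ne0$, let $\mass_0(z)=D_\phi(z,z)$, where $\phi$ is any chart with $\phi z=0$. Proposition~\ref{prop:cell}, \eqref{eq:mixture}, scaling and Lemma~\ref{lem:regular} give
\begin{equation}\label{eq:m0}
0<2^{-\theta\ord z}\,\mass_0(q_1)\le\mass_0(z)\le C2^{-\theta\ord z},\qquad\mass(z)=\mass_0(z)+G(z,\bar z)\,.
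\end{equation}
We extend $\mass$ to $Y$ by the last formula.

\begin{lem}\label{lem:gain}
There is $c_0>0$ with the following property. If $x\notin V_n$, some chart $\phi$, made of cells of side at least $d(x,V_n)/8$, is defined on $B=B(x,c_0d(x,V_n))$ and satisfies $D_\phi\ge c_02^{-n\theta}$ on $B\times B$.
\end{lem}

\begin{proof}
If $d(x,V_n)\ge2^{n-2}$, put $j=n$. Otherwise choose $j<n$ with $2^{j-2}\le d(x,V_n)<2^{j-1}$. In both cases $d(x,V_j)\ge2^{j-2}$ and $2^j\ge d(x,V_n)$. By scaling, it suffices to treat $d(x,V_0)\ge1/4$ and to find a chart of $(-3)$-cells with $D_\phi\ge c$ on $B(x,c)^2$.

Let $E$ be a $(-3)$-cell containing $x$. Its corners have orders between $-3$ and $-1$. For a corner $z$ and the chart from $S_{-3}(z)$ to $S_{-3}(0)$, \eqref{eq:m0} and Lemma~\ref{lem:regular} give a small constant $r>0$ such that $D_\phi\ge c$ on $B(z,2r)^2$. This settles the case where $x$ is within $r$ of a corner. Otherwise $B(x,r/2)\subset E$ stays at distance $r/2$ from the corners. For each $\lambda$, the continuous function $\psi_v$ has a positive minimum on the part of $E$ at that distance from the corners. We conclude by~\eqref{eq:cell} and~\eqref{eq:mixture}.
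\end{proof}

\begin{lem}\label{lem:J}
The set $\cM(t)$ is finite and nonempty, and $t^{-1/(1+\theta)}J(t)$ is a continuous, positive, nonconstant periodic function of $\log t$. The reflection of $X$ exchanging $q_1$ and $q_2$ acts on $\cM(t)$ without fixed points.
\end{lem}

\begin{proof}
By~\eqref{eq:m0}, a bound on the expression in~\eqref{eq:J} bounds $|z|$ above and $\ord z$ below. So, locally in $t$, only finitely many junctions compete, and $J$ is piecewise affine. Since $\mass(2z)=2^{-\theta}\mass(z)$, we have $J(2^{1+\theta}t)=2J(t)$. A piecewise affine function is not a positive multiple of $t^{1/(1+\theta)}$.

The nonzero fixed points of the reflection are the points $2^nw$, where $w=q_1+q_2$. We have $|w|=|2q_1|$ and $\mass_0(w)\ge\mass_0(q_1)>\mass_0(2q_1)$. The strong Markov property at $0$ gives $g(z,\bar z)=g(z,0)^2/g(0,0)$. Hence $G(w,\bar w)\ge G(2q_1,2\bar q_1)$ by Lemma~\ref{lem:decimation}. Thus $2^{n+1}q_1$ is strictly better than $2^nw$ in~\eqref{eq:J}.
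\end{proof}

\section{Partition functions and their cost}\label{sec:partition}

We now define partition functions restricted to sets of paths, and give rules for comparing, gluing and cutting them.

\subsection{Gaussian inequalities}

Let $\Omega_\ell=C([0,\ell],Y)$ and $\sK(\omega,\omega')=\beta^2\int_0^\ell\sG(\omega_s,\omega'_s)\,ds$. A finite measure $\nu$ on $\Omega_\ell$ with $\iint e^\sK\,d\nu\,d\nu<\infty$ has a Gaussian multiplicative chaos $Z(\nu)$~\cite{Kahane,Shamov}. Here is a construction. Take increasing finite partitions $\mathcal P_N$ generating the Borel sets. For $P\in\mathcal P_N$, let $H_P$ be the noise tested against the $\nu$-average over $P$ of $\beta\,ds\,\delta_{\omega_s}$. Set
\begin{equation*}
Z^{(N)}=\sum_{P\in\mathcal P_N}w_P,\qquad w_P=\nu(P)\exp\bigl(H_P-\tfrac12\EE H_P^2\bigr)\,.
\end{equation*}
The covariance $\sK_{PP'}$ of $H_P$ and $H_{P'}$ is the average of $\sK$ over $P\times P'$. Martingale convergence and Jensen's inequality give $\EE[Z^{(N)}Z^{(N')}]\to\iint e^\sK d\nu\,d\nu$. So $Z^{(N)}$ has an $L^2$ limit $Z(\nu)$. Its $k$-th chaos kernel is $\beta^k/k!$ times the $k$-time marginal of $\nu$. In particular $Z$ is additive in $\nu$.

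Comparing chaos kernels shows that $Z_t:=Z(\PP_x)$, on $\Omega_t$, is $u(t,x)$ for the noise reversed on $[0,t]$. We put $Z_t(\cB)=Z(\PP_x|_\cB)$ and $Q_{t,x}(\cB)=Z_t(\cB)/Z_t$.

\begin{lem}\label{lem:gauss}
Let $\nu\ne0$, $Z=Z(\nu)$ and $\gap(Z)=\log\EE Z-\EE\log Z$.
\begin{enumerate}
\item We have $\gap(Z)\le\frac12\log(\EE Z^2/(\EE Z)^2)$ and
\begin{equation}\label{eq:convex}
\log\EE Z^p\le p\,\EE\log Z+p^2\gap(Z),\qquad-\infty<p\le1\,.
\end{equation}
Hence $\Var\log Z\le2\gap(Z)$ and $\norm{\log Z-\EE\log Z}_q\le C_q(1+\gap(Z))^{1/2}$.
\item Let $Z'$ be built from $\nu$ and another noise, with kernel $\sK'$. If $\sK\ge\sK'+\delta$ almost everywhere, where $\delta\in\R$, then $\EE\log Z\le\EE\log Z'-\delta/2$.
\item Suppose that $|\sK-\sK'|\le\delta$ almost everywhere. Let $Z_j,Z'_j$ correspond to the restrictions of $\nu$ to finitely many disjoint sets of positive measure. If $|p|:=\sum_j|p_j|\le1$, then
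\begin{equation*}
\Bigl|\log\EE\prod_jZ_j^{p_j}-\log\EE\prod_j(Z'_j)^{p_j}\Bigr|\le\delta|p|\,.
\end{equation*}
\item If $\sK\ge\delta$ almost everywhere, then $\Var\log Z\ge\delta$.
\end{enumerate}
\end{lem}

\begin{proof}
Theorem~1 of~\cite{Chen} states the following. If $F$ is a convex function of a finite-dimensional standard Gaussian vector, with all exponential moments, then $p\mapsto p^{-1}\log\EE e^{pF}$ is convex on $\R$, with value $\EE F$ at $0$. Apply this to $F=\log Z^{(N)}$. Comparing the slopes between $p$, $0$, $1$ and $2$ gives (i) for $Z^{(N)}$. All negative moments of $Z^{(N)}$ are therefore bounded in $N$, and it suffices to prove every assertion for $Z^{(N)}$.

For a smooth function $f$ of the $Z_j^{(N)}$, Gaussian interpolation between the two noises gives Kahane's formula
\begin{equation*}
\frac d{ds}\EE f=\frac12\sum_{P,P'}(\sK_{PP'}-\sK'_{PP'})\,\EE\bigl[w_Pw_{P'}\,\partial_{j(P)}\partial_{j(P')}f\bigr]\,,
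\end{equation*}
where $j(P)$ indexes the set containing $P$. Taking $f=\log$ gives (ii). Taking a product of powers gives $|\frac d{ds}\log\EE f|\le\frac\delta2(|p|^2+|p|)$, hence (iii). Finally, the projection of $\log Z^{(N)}$ on the first chaos has variance $\sum\pi_P\pi_{P'}\sK_{PP'}$, where $\pi_P=\EE[w_P/Z^{(N)}]$. This gives (iv).
\end{proof}

\begin{remark}\label{rem:integer}
It suffices to prove the main theorems for integer $t$. Given the noise up to time $\lfloor t\rfloor$, the ratio $Z_t/Z_{\lfloor t\rfloor}$ is a partition function with mean one and bounded second moment. Its logarithm is thus bounded in every $L^q$. The conditional mean of $Z_t(\cB)/Z_{\lfloor t\rfloor}$ is $Q_{\lfloor t\rfloor,x}(\cB)$ if $\cB$ depends on $[0,\lfloor t\rfloor]$. It is at most $Ce^{-cr}$ if $\cB$ requires a displacement $r$ after time $\lfloor t\rfloor$. From now on all durations are integers.
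\end{remark}

\subsection{Gluing and cutting}

Let $\PP^\ell_{x,y}$ be the bridge measure with total mass $p_\ell(x,y)$. For measures $f,g$ on $Y$ and a Borel set $\cA\subset\Omega_\ell$, let $Z(f,\cA,g)$ be the chaos of the restriction of $\iint\PP^\ell_{x,y}f(dx)g(dy)$ to $\cA$. For $\ell=0$, set $Z(\mu,\cA,\mu)=\mu(\cA)$.

Suppose that $\cA$ imposes separate conditions $\cA_1,\cA_2,\cA_3$ on three consecutive time intervals. The Markov property gives
\begin{equation}\label{eq:markov}
Z(f,\cA,g)=Z(f,\cA_1,\mu)\,Z(f',\cA_2,g')\,Z(\mu,\cA_3,g)\,.
\end{equation}
Each factor uses the noise of its own interval. The probability measures $f',g'$ are the polymer laws of the last point in the first factor and of the first point in the third. They are independent of the middle noise.

By~\cite[Theorem~3.3(v)]{BCCK}, the fundamental solution on $X$ or $Y$ at time $\ell\ge1$ has second moment at most $Ce^{C\ell}$, uniformly in its endpoints. So $\EE Z(f,\Omega_\ell,g)^2\le Ce^{C\ell}$ for probability measures $f,g$. If $d(x,y)\le h$ for $f\otimes g$-almost all $(x,y)$, then~\eqref{eq:HK} and Lemma~\ref{lem:gauss}(i) give
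\begin{equation}\label{eq:free}
\EE\log Z(f,\Omega_\ell,g)\ge-C\ell-C\Phi(h,\ell),\qquad\ell\ge1\,.
\end{equation}
In the same way $\gap(Z_t)\le Ct$, so that
\begin{equation}\label{eq:concentration}
\norm{\log Z_t-\EE\log Z_t}_q\le C_q\sqrt t\,.
\end{equation}

\begin{defn}
A \emph{piece} of duration $\ell\ge0$ is a Borel set $\cA\subset\Omega_\ell$ whose paths all start in one $0$-cell and all end in one $0$-cell. Write $Z(\cA)=Z(\mu,\cA,\mu)$, so that $\EE Z(\cA)\le1$. Using the covariance $G$, define
\begin{equation*}
\gamma=\limsup_{\ell\to\infty}\frac1\ell\sup_{\cA}\EE\log Z(\cA)\,,
\end{equation*}
where the supremum is over pieces of duration $\ell$. By~\eqref{eq:free}, $-\infty<\gamma\le0$. For either covariance, the \emph{cost} of a piece is $\cC(\cA)=\gamma\ell-\EE\log Z(\cA)$. A null piece has infinite cost.
\end{defn}

By~\eqref{eq:convex},
\begin{equation}\label{eq:frac}
\EE Z(\cA)^p\le\exp\bigl(p(1-p)(\gamma\ell-\cC(\cA))\bigr),\qquad0<p<1\,.
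\end{equation}
A \emph{chain} with links $\cA_1,\dots,\cA_k$ is the set of paths that follow these pieces in turn, with an unconstrained unit interval between consecutive ones. Let $d_i$ be the distance from the last cell of $\cA_i$ to the first cell of $\cA_{i+1}$, and let $d_k=0$.

\begin{lem}\label{lem:cost}
The following hold for both covariances. Here $\cA$ is a piece of duration $\ell$.
\begin{enumerate}
\item If one piece ends within distance $h\ge1$ of where another starts, joining them by an unconstrained interval of length $\lceil h\rceil$ adds at most $Ch$ to the sum of their costs.
\item We have $\cC(\cA)\ge-C$. Suppose that the paths of $\cA$ stay in a set on which $\sG(x,y)\ge G(\phi x,\phi y)+\delta$, for a chart $\phi$ made of cells of side at least $1$. Then $\cC(\cA)\ge\beta^2\delta\ell/2-C$.
\item If all paths of $\cA$ have diameter at least $r$, then $\cC(\cA)\ge c\Phi(r,\ell)-|\gamma|\ell-C$.
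\item If $\cA$ is covered by countably many chains and $0<p<1$, then
\begin{equation}\label{eq:cut1}
e^{-p\,\cC(\cA)}\le e^{p^2|\gamma|\ell}\sum_{\text{chains}}\ \prod_iC\exp\bigl(-p(1-p)\cC(\cA_i)-pd_i\bigr)\,.
\end{equation}
If at most $\Lambda^k$ of the chains have $k$ links, where $\Lambda\ge2$, then
\begin{equation}\label{eq:cut2}
\cC(\cA)\ge\inf_{\text{chains}}\sum_i\Bigl[(1-p)\cC(\cA_i)-\frac{C\log\Lambda}p\Bigr]-p|\gamma|\ell\,.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Part (i) follows from~\eqref{eq:markov} and~\eqref{eq:free}. For (ii), first take $\sG=G$. Reversing time does not change the law of $Z(\cA)$. Join $k$ copies of $\cA$, alternately forward and backward, by unit intervals. The result has duration $k(\ell+1)-1$ and mean logarithm at least $k(\EE\log Z(\cA)-C)$. Letting $k\to\infty$ gives $\EE\log Z(\cA)\le\gamma\ell+C$. The rest of (ii) follows from Lemma~\ref{lem:gauss}(ii), since $G^+\ge G$ and $\phi\cA$ is a piece. Part (iii) follows from Jensen's inequality and~\eqref{eq:exit}.

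For (iv), use $\exp(p\,\EE\log Z)\le\EE Z^p$ and the subadditivity of $z\mapsto z^p$. In each chain, average over the noise in the gaps, by~\eqref{eq:markov} and Jensen's inequality. A gap contributes at most $Ce^{-pd_i}$, by~\eqref{eq:HK}. The links are independent, so~\eqref{eq:frac} gives~\eqref{eq:cut1}. Summing over $k$ gives~\eqref{eq:cut2}.
\end{proof}

\subsection{Paths confined to a ball}\label{sec:tubes}

Fix a large constant $L_0$. For $r\ge1$, let $\cT_{s,s'}(z,r)$ be the set of paths on $[s,s']$ that stay in $B(z,L_0r)$ and lie in the closed ball $\overline B(z,r)$ at integer times. For $x,y\in\overline B(z,r)$, the strong Markov property and~\eqref{eq:HK} give
\begin{equation}\label{eq:bridge}
\PP^1_{x,y}\bigl(\cT_{0,1}(z,r)^c\bigr)\le Ce^{-c\Phi((L_0-1)r,1)}\le\tfrac12p_1(x,y)\,.
\end{equation}
So, for probability measures $f,g$ on $\overline B(z,r)$, the mean of $Z(f,\cT_{0,1}(z,r),g)$ lies between $e^{-Cr^2}$ and $C$. Its second moment is bounded, and Lemma~\ref{lem:gauss}(i) yields
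\begin{equation}\label{eq:link}
\norm{\log Z(f,\cT_{0,1}(z,r),g)}_4\le Cr^2\,.
\end{equation}
For integers $s<s'$ define
\begin{equation*}
F^{z,r}(s,s')=\log Z\bigl(\mu,\cT_{s+1,s'}(z,r),\mu\bigr)\,.
\end{equation*}
These variables are independent on disjoint intervals and stationary in time. By~\eqref{eq:markov} and~\eqref{eq:link}, omitting the superscripts,
\begin{equation}\label{eq:additive}
\norm{F(s,s'')-F(s,s')-F(s',s'')}_4\le Cr^2,\qquad s<s'<s''\,.
\end{equation}
The case $r=1$ and monotonicity in $r$ give $\EE F(0,\ell)\ge-C\ell$. Hence $\gap(e^{F(0,\ell)})\le C(\ell+\log r)$. Lemma~\ref{lem:gauss}(i) and (iv) now give
\begin{equation}\label{eq:Fmoments}
\norm{\widehat F(0,\ell)}_4\le C(\ell+\log r)^{1/2},\qquad\Var F(0,\ell)\ge c(\ell-1)r^{-\theta}\,.
\end{equation}

\section{The cost of traveling and of staying}\label{sec:cost}

Until Section~\ref{sec:depin}, we assume $0<\theta<1/2$. Put
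\begin{equation*}
\eps=\tfrac1{50}\bigl(\tfrac12-\theta\bigr),\qquad w_n=2^{(1-\eps)n}\,,
\end{equation*}
and write $m\prec n$ if $(1-3\eps)n\le m\le(1-2\eps)n$. In this section $n$ is large and $R=2^n$. Lower bounds on costs hold for both covariances.

\subsection{Crossings and itineraries}

\begin{lem}\label{lem:penalty}
Let $\cA$ be a piece of duration $\ell$. Suppose that its positions at integer times lie in a fixed ball of radius $2R$, and at distance at least $w_n$ from $V_n$. Then
\begin{equation*}
\cC(\cA)\ge c\ell R^{-\theta}-CR^{1/2}\log R\,.
\end{equation*}
\end{lem}

\begin{proof}
Remove equally spaced unit intervals, leaving at most $2+C\ell/w_n$ blocks of duration at most $c_1w_n$. For each block, specify its first and last cells. Fix a point $y$ in the first cell with $d(y,V_n)\ge w_n$, and specify also whether the path stays in $B(y,c_0w_n)$.

If it does, a block of duration $\ell'$ costs at least $c\ell'R^{-\theta}-C$, by Lemmas~\ref{lem:gain} and~\ref{lem:cost}(ii). If it does not, the block costs at least $\ell'-C$ by Lemma~\ref{lem:cost}(iii), provided $c_1$ is small. Apply~\eqref{eq:cut2} with $p=R^{-1/2}$ and $\Lambda=R^C$:
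\begin{equation*}
\cC(\cA)\ge c\ell R^{-\theta}-C(1+\ell/w_n)R^{1/2}\log R-|\gamma|\ell R^{-1/2}\,.
\end{equation*}
The negative terms containing $\ell$ are $o(\ell R^{-\theta})$, since $\theta<\frac12-\eps$.
\end{proof}

An \emph{$n$-crossing} is a piece whose paths stay at distance at least $w_n$ from $V_n$, start within $2w_n$ of one corner of an $n$-cell, and end within $2w_n$ of another. Every $n$-crossing of duration $\ell$ satisfies
\begin{equation}\label{eq:crossing}
\cC(\cA)\ge cR^{-\theta}\max\{R,\ell\}\,.
\end{equation}
This follows from Lemma~\ref{lem:cost}(iii) if $\ell/R$ is below a small constant, and from Lemma~\ref{lem:penalty} otherwise. Let $\rho_n$ be the infimum of the costs of $n$-crossings for the covariance $G$. By Lemma~\ref{lem:gauss}(ii), it is also a lower bound for $G^+$.

The \emph{itinerary} at level $m$ of a path $\omega\in\Omega_\ell$ records its visits to the balls $\overline B(v,w_m)$, $v\in V_m$. Let $v_0$ be the center of the first ball visited. If there is none, let $v_0$ be a corner of the $m$-cell containing the path. Put $T_0=0$. For $i\ge1$, let $T_i$ be the first time after $T_{i-1}$ at which the path is in a ball with center $v_i\ne v_{i-1}$. Let $N$ be the number of such times, and put $T_{N+1}=\ell$. Consecutive centers are neighbors in $V_m$, and the path is in the interior of $S_m(v_i)$ during $[T_i,T_{i+1}]$. Its diameter is at most $(N+2)2^m$.

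\begin{prop}\label{prop:master}
Let $m\prec n$. Let $U:V_m\to[0,R^{-\theta}\log R]$ be such that every piece of duration $\ell'$ in the interior of $S_m(v)$ costs at least $U(v)\ell'-C$. Define
\begin{equation*}
\cS(\omega)=N\rho_m+\sum_{i=0}^NU(v_i)(T_{i+1}-T_i)\,.
\end{equation*}
Then every piece $\cA$ of duration $\ell\le R^{3/2}$ satisfies
\begin{equation*}
\cC(\cA)\ge(1-R^{-c})\min\Bigl\{\inf_\cA\cS,\,R^{3/2}\Bigr\}-CR^{1/2}\log R-|\gamma|\ell R^{-1/2}\,.
\end{equation*}
\end{prop}

\begin{proof}
Consider first the paths of $\cA$ whose diameter exceeds $w_m$ on some interval $[i,i+1]$. Since $w_m\ge R^{0.96}$, \eqref{eq:exit} shows that their mass is at most $\exp(-R^{1.6})$. They form a chain with one link, of cost at least $R^{3/2}$.

For any other path, let $T_i'$ be the last time before $T_i$ spent in $\overline B(v_{i-1},w_m)$. For $1\le i\le N$, remove the unit intervals $[\lfloor T_i'\rfloor,\lfloor T_i'\rfloor+1]$ and $[\lceil T_i\rceil-1,\lceil T_i\rceil]$. What remains consists of $N$ crossings at level $m$, and of at most $N+1$ waiting pieces, each in the interior of one $S_m(v_i)$. Record the type, vertices, duration and end cells of each link. All of them lie within distance $R^3$ of the start, so there are at most $R^C$ choices per link.

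A waiting piece at $v_i$ of duration $\ell'$ costs at least $U(v_i)\ell'-C$. For a crossing of duration $\ell'$, combine the bound $\rho_m$ and the bound~\eqref{eq:crossing} at level $m$, with weights $1-R^{-\eps\theta}$ and $R^{-\eps\theta}$. Its cost is at least
\begin{equation*}
(1-R^{-\eps\theta})\rho_m+cR^{-\eps\theta}2^{-m\theta}\ell'\ge(1-R^{-\eps\theta})\rho_m+\ell'R^{-\theta}\log R\,.
\end{equation*}
So the costs of the links add up to at least $(1-R^{-\eps\theta})\cS(\omega)-C(N+1)$.

Apply~\eqref{eq:cut2} with $p=R^{-1/2}$. The links lose $C(2N+1)R^{1/2}\log R$ in total. By~\eqref{eq:crossing},
\begin{equation}\label{eq:base}
\rho_m\ge cR^{(1-3\eps)(1-\theta)}\ge R^{1/2+\eps}\,.
\end{equation}
The part of the loss proportional to $N$ is therefore at most $R^{-\eps/2}N\rho_m$.
\end{proof}

\subsection{The price of distance}

\begin{prop}\label{prop:tau}
The limit $\tau=\lim_{n\to\infty}2^{-n}\rho_n$ exists in $(0,\infty)$. Moreover:
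\begin{enumerate}
\item A piece of duration $\ell$ whose paths all have diameter at least $R/4$ costs at least $cR-C\ell R^{-1/2}$.
\item Let $\sG=G^+$. Between any two corners of an $n$-cell not containing $0$, there is an $n$-crossing of duration at most $R^{1+\theta}$ and cost at most $(\tau+o(1))R$, uniformly in the cell.
\end{enumerate}
\end{prop}

\begin{proof}
By~\eqref{eq:free}, the paths of duration $R$ between two $0$-cells at distance about $R$ cost at most $CR$. Their itineraries have $N\ge c2^{n-m}$. Proposition~\ref{prop:master} with $U=0$ thus gives $\rho_m\le C2^m$ for all large $m$.

Take an $n$-crossing $\cA_n$ of cost at most $\rho_n+1$ for $G$. By~\eqref{eq:crossing}, its duration satisfies $\ell_n\le CR^{1+\theta}\le R^{3/2}$. Let $m\prec n$. The itineraries of its paths have $N\ge(1-CR^{-\eps})2^{n-m}$ and $d(v_i,V_n)\ge w_n/2$. Since $2^m=o(w_n)$, Lemmas~\ref{lem:gain} and~\ref{lem:cost}(ii) allow $U=cR^{-\theta}$ at all such vertices. Take $U=0$ elsewhere. Proposition~\ref{prop:master} and~\eqref{eq:base} give
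\begin{equation}\label{eq:induction}
2^{-n}\rho_n\ge(1-C2^{-cn})\,2^{-m}\rho_m+c\,\ell_nR^{-1-\theta},\qquad m\prec n\,.
\end{equation}
Fix a large $m_0$. The integers reachable from $m_0$ in $k$ steps of $\prec$ form an interval. Its left end grows by a bounded factor at each step, and the ratio of its ends tends to infinity. These intervals therefore cover all large integers. Iterating~\eqref{eq:induction} gives
\begin{equation*}
\liminf_{n\to\infty}2^{-n}\rho_n\ge(1-C2^{-cm_0})\,2^{-m_0}\rho_{m_0}>0\,.
\end{equation*}
Letting $m_0\to\infty$ shows that the limit exists. Then~\eqref{eq:induction} gives $\ell_n=o(R^{1+\theta})$.

For $\ell\le R^{3/2}$, part (i) follows from Proposition~\ref{prop:master} with $U=0$. For larger $\ell$ it follows from $\cC\ge-C$.

For (ii), map the cell of $\cA_n$ isometrically onto the given cell, matching the corners. This map extends to a chart on the cell together with its three adjacent $(n-1)$-cells. By Lemma~\ref{lem:regular} and~\eqref{eq:riesz}, $|G^+(\phi x,\phi y)-G(x,y)|\le CR^{-\theta}$ on the cell. By Lemma~\ref{lem:gauss}(ii), the cost changes by at most $C\ell_nR^{-\theta}=o(R)$.
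\end{proof}

\subsection{Staying near the origin}

\begin{lem}\label{lem:stay}
Let $\sG=G$. For every large $\ell$, some piece of duration $\ell$ stays in $B(0,C\ell^{2/3})$ and costs at most $C\ell^{2/3}$.
\end{lem}

\begin{proof}
\emph{Step 1: some piece of duration $\ell$ costs at most $C\sqrt\ell\log\ell$.}
Suppose that all of them cost more than $C_1\sqrt\ell\log\ell$, and put $p=\ell^{-1/2}$. By Lemma~\ref{lem:cost}(iii), a piece of duration $\ell$ between cells at distance $r\ge\ell^2$ costs at least $r$. Cut an arbitrary piece of long duration $T$ into links of duration $\ell$ and a final shorter link. In~\eqref{eq:cut1}, sum successively over the last cell of a link and the first cell of the next. Each such sum is at most
\begin{equation*}
Cp^{-d_h}\Bigl(\ell^{2d_h-C_1/2}+\sum_{r\ge\ell^2}r^{d_h}e^{-pr/2}\Bigr)\le e^{-2|\gamma|-1}\,,
\end{equation*}
if $C_1$ and $\ell$ are large. Hence every piece of duration $T$ costs at least $c_\ell T-C_\ell$, with $c_\ell>0$. This contradicts the definition of $\gamma$.

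\emph{Step 2: confinement.}
Let $y$ lie in the first cell of this piece, and let $r$ be a large multiple of $\ell^{2/3}$. By Proposition~\ref{prop:tau}(i), the paths that leave $B(y,r)$ cost at least $\ell^{2/3}$. Apply~\eqref{eq:cut2} with two chains of one link each. It shows that the paths staying in $B(y,r)$ cost at most $C\sqrt\ell\log\ell$.

\emph{Step 3: moving to the origin.}
Choose $n$ with $2^{-n\theta}\simeq\ell^{-1/3}$. Then $r=o(2^n)$, because $\theta<1/2$. If $c_0d(y,V_n)\ge r$, Lemmas~\ref{lem:gain} and~\ref{lem:cost}(ii) would give a cost of at least $c\ell^{2/3}$. So $y$ is within $r/c_0$ of some $z\in V_n$. Apply a chart from $S_n(z)$ to $S_n(0)$. By Lemmas~\ref{lem:regular} and~\ref{lem:gauss}(ii), the cost changes by at most $C\ell2^{-n\theta}\le C\ell^{2/3}$.
\end{proof}

\section{Second-order asymptotics and localization}\label{sec:local}

We first locate the polymer on the scale $t^{1/(1+\theta)}$, and then improve the precision to a power of $\log t$.

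\subsection{The variational problem}

In this subsection $\sG=G^+$, $R=2^n$ and $t=(t_*+o(1))R^{1+\theta}$. Then $J(t)=(J(t_*)+o(1))R$ and $t^{2/3}=o(R)$. Let $\cM_n\subset Y$ consist of the points of $2^n\cM(t_*)$ and their images under $z\mapsto\bar z$.

\begin{prop}\label{prop:macro}
We have $\EE\log Z_t=\gamma t-J(t)+o(R)$. For every $\eta>0$, in probability,
\begin{equation*}
Q_{t,x}\Bigl(\exists z\in\cM_n:\ \sup_{\eta t\le s\le t}d(\omega_s,z)\le\eta R\Bigr)\longrightarrow1\,.
\end{equation*}
\end{prop}

\begin{proof}
Fix $m\prec n$ and a large integer $k$ independent of $n$. Let
\begin{equation*}
\mathcal V=\{z\in V_{n-k}:0<|z|\le2^kR\}\supset\cM_n\,.
\end{equation*}
This is a dilate of a fixed finite set. For $z\in\mathcal V$, let $\phi$ be a chart from $S_{n-k}(z)$ to $S_{n-k}(0)$. By Lemma~\ref{lem:regular}, \eqref{eq:m0} and scaling,
\begin{equation}\label{eq:nearz}
G^+(y,y')-G(\phi y,\phi y')=\mass(z)+o(R^{-\theta})\qquad\text{when }d(y,z),\,d(y',z)=o(R)\,.
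\end{equation}

\emph{Step 1: the lower bound.}
Let $z\in\cM_n$. A geodesic from $0$ to $z$ follows $|z|2^{-m}$ sides of $m$-cells. For each side except the first, take the crossing of Proposition~\ref{prop:tau}(ii) at level $m$. Join $x$ to the first of these crossings by an unconstrained interval of length $O(2^m)$. Join consecutive crossings by intervals of length $O(w_m)$. By~\eqref{eq:markov} and~\eqref{eq:free}, this journey costs at most $\tau|z|+o(R)$. It takes time $O(R2^{m\theta})=o(t)$.

After one more interval of length $O(t^{2/3})$, fill the remaining time with the piece of Lemma~\ref{lem:stay}, moved to $z$. By~\eqref{eq:nearz} and Lemma~\ref{lem:gauss}(ii), it costs at most $\beta^2\mass(z)t/2+o(R)$. Thus $\EE\log Z_t\ge\gamma t-J(t)-o(R)$.

\emph{Step 2: nearly optimal itineraries.}
Put $r=2^{m+1}/c_0$. For a sequence $\eps_n$ tending slowly to zero, define on $V_m$
\begin{equation*}
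U(v)=\begin{cases}
\beta^2\mass(z)/2-\eps_nR^{-\theta}&\text{if }d(v,z)\le r\text{ for some }z\in\mathcal V,\\
(J(t_*)+2)R/t&\text{for all other }v\text{ with }|v|\le2^kR,\\
0&\text{otherwise.}
\end{cases}
\end{equation*}
By Lemma~\ref{lem:cost}(ii), $U$ satisfies the hypothesis of Proposition~\ref{prop:master}. For the first line, use~\eqref{eq:nearz}. For the second, there are two cases. If $|v|\le r$, then $G^+\ge G+c2^{-m\theta}$ on $S_m(v)$. Otherwise $d(v,V_{n-k})>r$, and Lemma~\ref{lem:gain} gives a gain $c_02^{k\theta}R^{-\theta}$, which suffices for large $k$. We also require $2^k\tau>J(t_*)+2$.

Consider a path on $[1,t]$ with $|\omega_1|\le2^m$ and $\cS(\omega)\le(J(t_*)+\eta')R$, where $0<\eta'<1$. Since $|v_i|\le(i+2)2^m$, all its vertices satisfy $|v_i|\le2^kR$. Let $i$ be the first index at which $U(v_i)$ is minimal. Since $\cS\ge U(v_i)(t-1)$, the vertex $v_i$ is within $r$ of some $z\in\mathcal V$. The values $R^\theta\mass(z)$ lie in a fixed finite set, so $U(v_j)\ge U(v_i)+cR^{-\theta}$ for $j<i$. Therefore
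\begin{equation*}
\cS(\omega)\ge\frac{\beta^2}2\mass(z)t+\tau|z|+cT_iR^{-\theta}+c(N-i)2^m-o(R)\,.
\end{equation*}
This has two consequences. First, every path with $|\omega_1|\le2^m$ satisfies $\cS\ge J(t)-o(R)$. Second, if $\cS\le(J(t_*)+\eta')R$ and $\eta'$ is small, then $z\in\cM_n$, $T_i\le C\eta't$, and the path stays in $B(z,C\eta'R)$ after $T_i$.

\emph{Step 3: the upper bound.}
Fix $a>0$. Let $\cB$ be an event depending on $\omega|_{[1,t]}$, on which $\cS\ge aR$ whenever $|\omega_1|\le2^m$. The paths with $|\omega_1|>2^m$ or $|\omega_t|>t^2$ have $\PP_x$-measure at most $\exp(-R^{3/2})$. Split the other paths according to their cells at times $1$ and $t$, and average over the noise in $[0,1]$. With $p=R^{-1/2}$, Proposition~\ref{prop:master} and~\eqref{eq:frac} give
\begin{equation*}
p^{-1}\log\EE Z_t(\cB)^p\le\gamma t-aR+o(R)\,,
\end{equation*}
because $pt+p^{-1}\log R=o(R)$. Take for $\cB$ the set of all paths and let $a\uparrow J(t_*)$. Jensen's inequality gives the upper bound on $\EE\log Z_t$.

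Next take the complement of the event in the statement. By Step~2 we may choose $a>J(t_*)$. Markov's inequality, Step~1 and~\eqref{eq:concentration} give $Z_t(\cB)/Z_t\to0$ in probability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Every sequence of times tending to infinity has a subsequence of the above form. So $\EE\log Z_t=\gamma t-J(t)+o(t^{1/(1+\theta)})$. Since $1/(1+\theta)>1/2$, \eqref{eq:concentration} and the Borel--Cantelli lemma give both kinds of convergence. The strict inequality $\gamma<0$ is proved in Section~\ref{sec:clt}.
\end{proof}

\subsection{Excursions from the trap}

Fix a junction $z$ and a large constant $L$. Let $h=2^j$ and $w=w_{j+1}$. An \emph{excursion of height $h$} of $\omega\in\Omega_t$ is a pair of integers $0\le s<s'\le t+1$ with the following properties. For $s<i<s'$ we have $w<d(\omega_i,z)\le h$. If $s'\le t$, then $d(\omega_{s'},z)\le w$. Finally, one of the following holds:
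\begin{enumerate}[label=(\alph*)]
\item $d(\omega_s,z)\le w$, and $d(\omega_i,z)>h/2$ for some integer $i\in(s,s')$;
\item $d(\omega_s,z)\le h$, and $s'-s\ge Lh^{1+\theta}$.
\end{enumerate}

\begin{lem}\label{lem:excursion}
Suppose that $\sG=G$ and $z=0$, or that $\sG=G^+$, $z\ne0$ and $2^{\ord z}\ge L\max\{h,t^{2/3}\}$. If $L$ and then $h$ are large enough,
\begin{equation*}
\EE\,Q_{t,x}(\text{there is an excursion of height }h)\le t^2h^Ce^{-c\sqrt h}\,.
\end{equation*}
\end{lem}

\begin{proof}
Fix $s$, $s'\le t$, the case (a) or (b), and the cells of $\omega_s$ and $\omega_{s'}$. There are at most $t^2h^C$ choices. Put
\begin{equation*}
\ell=s'-s,\qquad p=h^{-1/2},\qquad E=h+\ell h^{-\theta}\ge\ell^{1/(1+\theta)}\,.
\end{equation*}
Condition on the noise outside $[s,s']$. By~\eqref{eq:markov}, the polymer probability of this excursion is at most $Z'/Z''\le1$. Here $Z''=Z(f,\Omega_\ell,g)$ for probability measures $f,g$ on the two cells, and $Z'$ is its restriction to excursions.

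\emph{The numerator.} Average over the first and last unit intervals, and specify the cells at times $s+1$ and $s'-1$. By Lemma~\ref{lem:penalty} at level $j+1$, the piece between these times costs at least $c\ell h^{-\theta}-Ch^{1/2}\log h$. In case (b) this is at least $cE$. In case (a), suppose first that the piece starts within $h/5$ of $z$. Then its paths have diameter at least $h/4$, and averaging the last bound with Proposition~\ref{prop:tau}(i) gives a cost of at least $cE$. If it starts farther away, the first unit interval contributes a factor at most $e^{-h}$. In all cases,~\eqref{eq:frac} gives
\begin{equation*}
\EE(Z')^p\le h^C\exp\bigl(p(1-p)(\gamma\ell-c_2E)\bigr)\,,
\end{equation*}
with $c_2>0$ independent of $L$.

\emph{The denominator.} Suppose that $\ell\ge10w$. Move a piece from Lemma~\ref{lem:stay} to $z$, and join it to $f$ and $g$ by unconstrained intervals. Put $h'=w$ in case (a) and $h'=h$ in case (b). By~\eqref{eq:free} and Lemmas~\ref{lem:regular} and~\ref{lem:gauss}(ii),
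\begin{equation*}
\EE\log Z''\ge\gamma\ell-C\bigl(h'+\ell^{2/3}+\ell\,2^{-\theta\ord z}\bigr)\ge\gamma\ell-c_2E/4\,.
\end{equation*}
The last inequality holds for large $L$ and $h$, because $2/3<1/(1+\theta)$. By~\eqref{eq:convex}, $\EE(Z'')^{-p}\le C\exp(-p(1+p)\EE\log Z'')$. The Cauchy--Schwarz inequality gives
\begin{equation*}
\EE\frac{Z'}{Z''}\le\EE\Bigl(\frac{Z'}{Z''}\Bigr)^{p/2}\le h^C\exp\bigl(p^2|\gamma|\ell-c_2pE/4\bigr)\le h^Ce^{-c\sqrt h}\,,
\end{equation*}
since $p\ell=o(E)$.

If $\ell<10w$, we are in case (a). Then $\EE Z'\le C\ell e^{-c\Phi(h,\ell)}$ by~\eqref{eq:HK}. Also $\log\EE(Z'')^{-1}\le C\ell+C\Phi(3w,\ell)=o(\Phi(h,\ell))$ by~\eqref{eq:convex} and~\eqref{eq:free}. As $\Phi(h,\ell)\ge h$, we get $\EE(Z'/Z'')^{1/2}\le e^{-ch}$.

If $s'=t+1$, use the interval $[s,t]$ and $g=\mu$. Average only over the first unit interval in the numerator, and restrict $\mu$ to a $0$-cell at $z$ in the denominator. The estimates are unchanged.
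\end{proof}

\begin{prop}\label{prop:tube}
\begin{enumerate}
\item Let $\sG=G$. For large $t$ and all $r\ge(\log t)^3$, we have $\EE\,Q_{t,x}(\cT_{0,t}(0,r)^c)\le t^{-10}$.
\item In the setting of Proposition~\ref{prop:macro}, let $r=(\log t)^3$ and $\eta\in(0,1)$. Then
\begin{equation*}
Q_{t,x}\Bigl(\bigcup_{z\in\cM_n}\cT_{\lfloor\eta t\rfloor,t}(z,r)\Bigr)\longrightarrow1\qquad\text{in probability.}
\end{equation*}
\end{enumerate}
\end{prop}

\begin{proof}
We first reduce to integer times. Suppose that $\omega_i,\omega_{i+1}\in\overline B(z,r)$ and that the path leaves $B(z,L_0r)$ in between. As above, the polymer probability is at most a ratio $Z'/Z''$. The mean of $Z'$ is bounded by~\eqref{eq:bridge}, and $\EE(Z'')^{-1}\le e^{C\Phi(r,1)}$. With $L_0$ fixed large enough, $\EE(Z'/Z'')^{1/2}\le Ce^{-r}$. This is negligible after summing over $i$.

(i) If $\max_i|\omega_i|>r$, this maximum lies in $(h/2,h]$ for a power of two $h>r$. The path then has an excursion of height $h$ of type (a). Sum the bound of Lemma~\ref{lem:excursion} over $h$.

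(ii) Apply Proposition~\ref{prop:macro} with a small $\eta'$, and let $h_0\in[\eta'R,2\eta'R)$ be a power of two. By Lemma~\ref{lem:excursion}, we may discard all paths having an excursion of height $h\in(r,h_0]$ from a point of $\cM_n$. For such an $h$, suppose that $d(\omega_i,z)\le h$ at all integers $i\ge t_h$. We claim that $d(\omega_i,z)\le h/2$ for $i\ge t_h+Lh^{1+\theta}$.

If this fails at $i$, let $s$ be the last integer in $[t_h,i)$ with $d(\omega_s,z)\le w$, or $s=t_h$ if there is none. Let $s'$ be the next such integer after $i$, or $t+1$ if there is none. Then $(s,s')$ is an excursion of type (a) or (b), which proves the claim. Iterating from $h_0$, the path is within $r$ of $z$ at all integer times after $\eta't+CLh_0^{1+\theta}$. This is less than $\lfloor\eta t\rfloor$ when $\eta'$ is small.
\end{proof}

Proposition~\ref{prop:tube} proves Theorem~\ref{thm:B}(i) and the first assertion of Theorem~\ref{thm:C}(i).

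\section{Fluctuations}\label{sec:fluct}

The free energy of a trapped polymer is close to a sum of independent variables. For $F=F^{z,r}$, $1\le\ell\le T$ and $k=\lfloor T/\ell\rfloor$,
\begin{equation}\label{eq:blocks}
\Bigl\|\widehat F(0,T)-\sum_{i=0}^{k-1}\widehat F(i\ell,(i+1)\ell)\Bigr\|_2\le C\bigl(r^2\sqrt k+\sqrt\ell\bigr)\,.
\end{equation}
To see this, merge neighboring blocks in pairs until one block remains. At stage $j$ there are at most $2^{1-j}k$ mergers. Their errors are independent and bounded by~\eqref{eq:additive}. After centering they contribute $Cr^2(2^{-j}k)^{1/2}$, which is summable in $j$. The last incomplete block is controlled by~\eqref{eq:additive} and~\eqref{eq:Fmoments}.

\subsection{The central limit theorem on the two-sided gasket}\label{sec:clt}

\begin{proof}[Proof of Theorem~\ref{thm:C}(i)]
Let $\sG=G$, $H_t=\log Z_t$ and $F=F^{0,r}$, with $r\ge(\log t)^3$. By~\eqref{eq:markov} and~\eqref{eq:link}, $\log Z_t(\cT_{0,t}(0,r))$ is within $Cr^2$ of $F(0,t)$ in $L^4$. So $\log Q_{t,x}(\cT_{0,t}(0,r))$ has $L^4$ norm at most $C(t+r^2)$. By Proposition~\ref{prop:tube}(i), it is bounded by $\log2$ outside an event of probability $2t^{-10}$. Hence
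\begin{equation}\label{eq:HF}
\norm{H_t-F(0,t)}_2\le Cr^2,\qquad r\ge(\log t)^3\,.
\end{equation}

Put $\sigma_t=(\Var H_t/t)^{1/2}$, which is bounded by~\eqref{eq:concentration}. Let $T^{1/4}\le\ell\le T^{1/2}$ and $r=(\log T)^3$. Then~\eqref{eq:blocks} and~\eqref{eq:HF} give $|\sigma_T-\sigma_\ell|\le Cr^2\ell^{-1/2}$. Taking $T=\ell^4$ shows that $|\sigma_{\ell'}-\sigma_\ell|\le C\ell^{-1/3}$ whenever $\ell\le\ell'\le\ell^2$. So $\sigma_t$ has a limit $\sigma$, and $|\sigma_t-\sigma|\le Ct^{-1/3}$. By~\eqref{eq:HF}, the limit does not depend on $x$. On the other hand,~\eqref{eq:Fmoments} and~\eqref{eq:HF} give $\sigma_t\ge c(\log t)^{-3\theta/2}$ for large $t$. These two bounds force $\sigma>0$.

Now take $\ell=\lfloor T^{1/2}\rfloor$ in~\eqref{eq:blocks}. The blocks are independent, with variance $(\sigma^2+o(1))\ell$ and fourth moment $O(\ell^2)$. Lyapunov's central limit theorem gives $\widehat H_T/\sqrt T\to N(0,\sigma^2)$.

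It remains to identify the mean. Lemma~\ref{lem:stay} and~\eqref{eq:free} give $\EE H_t\ge\gamma t-o(t)$. For $r=(\log t)^3$, the variable $e^{F(0,t)}$ is a sum of at most $r^C$ partition functions of pieces. So~\eqref{eq:frac} with $p=t^{-1/2}$ gives $\EE F(0,t)\le\gamma t+o(t)$. Thus $\EE H_t/t\to\gamma$. By~\eqref{eq:additive} and~\eqref{eq:HF}, $|\EE H_{2t}-2\EE H_t|\le C(\log t)^6$. Summing along the times $2^jt$ yields $\EE H_t=\gamma t+O((\log t)^6)$.
\end{proof}

Since $\Var H_t\le2\gap(Z_t)=-2\EE H_t$, we also obtain $\gamma\le-\sigma^2/2<0$. This completes Theorem~\ref{thm:A}.

\subsection{The limit laws on the one-sided gasket}

\begin{proof}[Proof of Theorem~\ref{thm:B}(ii)]
Let $\sG=G^+$, $r=(\log t)^3$ and $F^z=F^{z,r}$.

\emph{Step 1: different traps are asymptotically independent.}
Put $\ell=\lfloor R^\theta\rfloor$. Compare the vector $(F^z(0,\ell))_{z\in2^n\cM(t_*)}$ with a vector of independent copies of $F^{0,r}(0,\ell)$ for the covariance $G$. Identify the corresponding sets of paths by charts. The two kernels $\sK$ differ by at most $C\ell R^{-\theta}\le C$. Within one trap this follows from Lemma~\ref{lem:regular} and~\eqref{eq:riesz}, and between two traps from~\eqref{eq:riesz}.

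By Lemma~\ref{lem:gauss}(iii), the joint Laplace transforms at $(\lambda_z/\sqrt\ell)_z$ have ratio tending to $1$, for all fixed real $\lambda_z$. For the independent copies, the centered transform tends to $\exp(\sigma^2\sum\lambda_z^2/2)$. This follows from Theorem~\ref{thm:C}(i) and~\eqref{eq:HF}, with uniform integrability from~\eqref{eq:convex}. So the covariance matrix of $(F^z(0,\ell)/\sqrt\ell)_z$ tends to $\sigma^2I$. By~\eqref{eq:blocks}, \eqref{eq:Fmoments} and the multivariate Lyapunov theorem, for any $t_1=o(t)$,
\begin{equation}\label{eq:joint}
\bigl(t^{-1/2}\widehat F^{\,2^nz}(t_1,t)\bigr)_{z\in\cM(t_*)}\longrightarrow(\sigma N_z)_{z\in\cM(t_*)}\qquad\text{in law.}
\end{equation}

\emph{Step 2: the polymer selects the best trap.}
By a diagonal argument, Proposition~\ref{prop:tube}(ii) holds with $\lfloor\eta t\rfloor$ replaced by some $t_1=o(t)$ with $t_1\ge R$. For $z\in\cM_n$, let $I_z=\log Z(\delta_x,\Omega_{t_1},\mu|_{\overline B(z,r)})$. By~\eqref{eq:free} and Lemma~\ref{lem:gauss}(i), $\Var I_z\le Ct_1=o(t)$. By~\eqref{eq:markov} and~\eqref{eq:link},
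\begin{equation*}
\log Z_t=\max_{z\in\cM_n}\bigl(I_z+F^z(t_1,t)\bigr)+o(\sqrt t)\qquad\text{in probability.}
\end{equation*}
The noise is even, so $F^{\bar z}=F^z$. Thus there are deterministic numbers $a_z(t)$ such that
\begin{equation*}
\log Z_t=\max_{z\in\cM(t_*)}\bigl(a_z(t)+\widehat F^{\,2^nz}(t_1,t)\bigr)+o(\sqrt t)\,.
\end{equation*}
Along a subsequence, $(a_z-\max_ya_y)/(\sigma\sqrt t)$ converges to some $c_z\in[-\infty,0]$. By~\eqref{eq:joint}, $(\log Z_t-\max_ya_y)/(\sigma\sqrt t)\to M$ in law. The bounds~\eqref{eq:concentration} allow us to center by the mean, and they give convergence of all moments.

If $x=0$, the numbers $a_z$ are invariant under the reflection of $X$. By Lemma~\ref{lem:J}, at least two of the $c_z$ then vanish. As $y\to\infty$, $\log\PP(M>y)\sim-y^2/2$, whereas $\log\PP(M<-y)\le-y^2$. So $M$ is not Gaussian.

Every sequence of times tending to infinity has a subsequence with a nondegenerate limit of this form. Together with~\eqref{eq:concentration}, this proves the variance bounds.
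\end{proof}

\subsection{Depinning for faster decay of correlations}\label{sec:depin}

For $\theta>1$, a second trap at distance $R$ is almost as good as the origin, and the polymer gains by switching between the two.

\begin{proof}[Proof of Theorem~\ref{thm:C}(ii)]
Let $\sG=G$, and fix $b$ with $b(\theta-1)>3\theta+2$. For large $r$, let $R\in[r^b,2r^b)$ be a power of two, $T=\lfloor R^{1+\theta}\rfloor$ and $z=Rq_1$. Let $F=F^{0,r}(0,T)$, and let $F'$ be an independent copy. By~\eqref{eq:Fmoments} and H\"older's inequality,
\begin{equation*}
\EE\max\{F,F'\}-\EE F=\tfrac12\norm{F-F'}_1\ge\frac{\norm{F-F'}_2^3}{2\norm{F-F'}_4^2}\ge c\sqrt T\,r^{-3\theta/2}\,.
\end{equation*}
The kernel $\sK$ for the pair $(F,F^{z,r}(0,T))$ differs from that for $(F,F')$ by at most $CTR^{-\theta}\le CR$. This follows from Lemma~\ref{lem:regular} and~\eqref{eq:riesz}. By Lemma~\ref{lem:gauss}(ii) and the choice of $b$,
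\begin{equation*}
\EE\log\bigl(e^F+e^{F^{z,r}(0,T)}\bigr)\ge\EE F+c\sqrt T\,r^{-3\theta/2}-CR\ge\EE F+rR\,.
\end{equation*}
Restrict $Z_t$ to paths that spend each of a succession of such blocks near $0$ or near $z$, with unconstrained intervals of length $R$ between the blocks. Each interval loses at most $CR$, by~\eqref{eq:markov} and~\eqref{eq:free}. Since $|\EE F|\le CT$,
\begin{equation*}
\EE\log Z_t\ge\frac tT\Bigl(\EE F+\frac{rR}2\Bigr)-CT\,.
\end{equation*}
On the other hand,~\eqref{eq:link} and~\eqref{eq:additive} give
\begin{equation*}
\EE\log Z_t\bigl(\cT_{0,t}(0,r)\bigr)\le\frac tT\bigl(\EE F+Cr^2\bigr)+CT\,.
\end{equation*}
Take $r=t^\eta$, with $\eta$ so small that $T\le t^{1/4}$. The two means then differ by at least $t^{3/4}$. Both logarithms have variance $O(t)$, by~\eqref{eq:concentration}, \eqref{eq:link} and~\eqref{eq:Fmoments}. Hence $Q_{t,x}(\cT_{0,t}(0,r))\to0$ in probability. This event contains $\{\sup_{s\le t}|\omega_s|\le t^\eta\}$.
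\end{proof}

\end{document}
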